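\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Locality of Bayes-Optimal Community Recovery in\\ Dynamic Contextual Networks on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

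\begin{document}
\maketitle

\begin{abstract}
We study latent community labels that evolve in continuous time on an arbitrary graph of bounded degree and are seen through noisy local data: layers of interactions, node covariates and higher-order measurements. The number of communities and the signal strength are arbitrary. The labels may interact, for instance through Glauber dynamics at any temperature. We assume that each local update preserves the law of the labels and that the initial labels are known. We prove that, over any bounded time horizon, the posterior is local. At a typical vertex, an observer who sees only the data within a bounded distance does almost as well as an oracle who sees all the data and all the hidden randomness beyond that distance. Hence Bayes-optimal filtering and smoothing can be approximated in linear time, and there is no statistical-computational gap. We also show that the mutual information rate, with or without the initial labels, depends only on the local limit of the model.

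The proof needs no tree structure, amenability or weak coupling. It rests on a local conservation law that comes from invariance under time shifts, and on a uniqueness argument for the hierarchy of equations satisfied by local posterior averages.
\end{abstract}

\tableofcontents

\section{Introduction}

How well can hidden communities be recovered from network data, and can the best accuracy be reached efficiently? For the sparse stochastic block model (SBM) with two symmetric communities, both questions have been answered. Recovery is possible exactly above the Kesten--Stigum threshold \cite{MNS15,Mas14,MNS18}, and a suitably initialized belief propagation is then optimal \cite{MNS16,YP24}. With more communities, recovery can be possible below that threshold \cite{BMNN16,AS18}, in a \emph{hard phase} where efficient algorithms are believed to fail \cite{DKMZ11}.

Network data often include several types of relations, attributes of the nodes, and repeated observations over time. These features have led to contextual, multi-layer and dynamic block models \cite{DSMM18,LS23,MN23,MM17,YLS24}. Gong, Huang and Li \cite{GHL26} recently found the sharp threshold for two communities observed through sparse layers and Gaussian covariates, and showed that it is attained in polynomial time. They ask for faster algorithms, and about models with more communities, where they expect computational gaps. For dynamic networks, the question of a hard phase was raised in \cite{GZC+16}.

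These optimality results are restricted in two ways: (1) they rely on special features of two symmetric communities; (2) they rely on independent vertices and on a random network that is locally tree-like or mean-field. We show that both restrictions can be removed in the \emph{tracking} problem, where the labels evolve in time from a known initial state. We make two contributions.
\begin{itemize}
\item We prove that the posterior is local on every bounded-degree graph, for every number of communities and every signal strength. This gives a linear-time algorithm whose error is within any prescribed $\varepsilon$ of the Bayes error.
\item We prove that the Bayes error and the mutual information converge along every locally convergent sequence of models. For the long-run information rate, this also holds when the initial labels are unknown.
\end{itemize}

\subsection{Dynamic contextual multi-layer models and main results}

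Let $H=(V,E)$ be a known graph with $n$ vertices and maximum degree at most $\Delta$. Write $B(v,r)$ for the ball of radius $r$ around $v$, and $N(v)=B(v,1)$. Labelings are elements of $\Omega=[q]^V$. A matrix indexed by $\Omega$ is \emph{supported on} $S\subset V$ if it is the tensor product of a matrix indexed by $[q]^S$ and the identity.

\begin{DEF}[Label dynamics]\label{def-dyn}
For each $v\in V$, let $K_v$ be a stochastic matrix supported on $N(v)$. Let $\mu$ be a probability measure on $\Omega$ such that
\begin{equation}\label{eq-stat}
\mu K_v=\mu\quad\text{for every }v\in V .
\end{equation}
Sample $X_0\sim\mu$. Independently, give each vertex a rate-one Poisson clock $\xi_v$ on $[0,T]$ whose rings carry independent uniform marks. When $\xi_v$ rings, the labels on $N(v)$ are replaced by a fixed function of the mark and of the old labels on $N(v)$, chosen so that the transition matrix is $K_v$. This defines $X=(X_t)_{0\le t\le T}$. We say that the labels \emph{move independently} if each $K_v$ is supported on $\{v\}$.
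\end{DEF}

\begin{DEF}[Observations]\label{def-obs}
Fix $M\ge1$ and $\kappa\ge2$. Each vertex $v$ has a set $\cA_v$ of at most $M$ \emph{channels}. A channel $a\in\cA_v$ has an intensity $\psi_a:\Omega\to[\kappa^{-1},\kappa]$ that depends only on the labels in $N(v)$. Put $\cA_U=\bigsqcup_{v\in U}\cA_v$. Given the hidden variables, the data $Y$ form a Poisson process on $\cA_V\times[0,T]$ with intensity $\psi_a(X_t)$. We write $Y^U$ for its restriction to $\cA_U$, and $\xi^R=(\xi_v)_{v\in R}$.
\end{DEF}

For example, let each label be a vector $(x,x_1,\dots,x_L)$ of correlated signs as in \cite{GHL26}, resampled at each ring. Let each edge $uv$ of $H$ produce interactions in layer $\ell$ at rate $\lambda_\ell(1+\epsilon_\ell x_\ell(u)x_\ell(v))$, and let each vertex emit categorical covariates at rates that depend on its label. The definitions also allow unbalanced communities, arbitrary positive connectivity matrices, and measurements of several labels at once, such as noisy parity checks. Condition \eqref{eq-stat} holds for independent stationary chains, reversible or not, and for the Glauber dynamics of any Markov random field on $H$. Longer ranges are covered by replacing $H$ with a power of $H$.

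\begin{DEF}[Three posteriors]
For $0\le t\le T$, consider the conditional law of $X_t|_{N(v)}$. We denote it by
\begin{itemize}
\item $\pi^-_{v,t,r}$, given $(X_0,Y^{B(v,r)})$ (the \emph{local} posterior);
\item $\pi_{v,t}$, given $(X_0,Y)$ (the \emph{Bayes} posterior);
\item $\pi^+_{v,t,r}$, given $(X_0,Y,\xi^{V\setminus B(v,r)})$ (the \emph{oracle} posterior).
\end{itemize}
The Bayes error $\Err^*_t$ is the minimum of $\frac1n\sum_v\Pb(\widehat x(v)\ne X_t(v))$ over all estimators $\widehat x(X_0,Y)$.
\end{DEF}

The case $t=T$ is filtering and the case $t<T$ is smoothing. When the labels move independently, the oracle knows the whole trajectory of every label outside the ball. Our main result is the following.

\begin{thm}\label{thm-main}
Fix $\Delta,M,\kappa,T_0$ and $\varepsilon>0$. There is $r_0$, depending only on these quantities, such that the following holds for every model as above, every $r\ge r_0$ and all $0\le t\le T\le T_0$.
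\begin{enumerate}
\item[(i)] The oracle's extra information is irrelevant:
\[
\frac1n\sum_{v\in V}\E\,\TV\big(\pi^+_{v,t,r},\pi^-_{v,t,r}\big)\le\varepsilon .
\]
\item[(ii)] Algorithm~\ref{alg} with radius $r$ runs in expected time $O(n)$, and its output satisfies
\[
\frac1n\sum_{v\in V}\E\,\TV\big(\widehat\pi_{v,t},\pi_{v,t}\big)\le\varepsilon .
\]
The constant in the running time depends only on $\Delta,M,\kappa,T_0,q$ and $r$.
\end{enumerate}
\end{thm}

Our second result concerns the values of the fundamental limits. The \emph{marked $R$-ball} at $v$ is the isomorphism class of the rooted ball $B(v,R)$, together with its initial labels and with the matrices and channels of the vertices in $B(v,R-1)$. A sequence of models with common $\Delta,M,\kappa,q$ \emph{converges locally} if, for each $R$, the law of the marked $R$-ball at a uniform vertex converges in total variation. Regular graphs of growing girth, with fixed rules and i.i.d.\ initial labels, are an example.

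\begin{thm}\label{thm-limit}
Along a locally convergent sequence, and for fixed $t\le T$, both $\Err^*_t$ and $\frac1nI(X;Y\mid X_0)$ converge to limits that depend only on the local limit. Let $\mathcal I(T)$ be the second limit. Then $\mathcal I(T)/T$ increases to a finite number $\mathcal I_\infty$, and
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\Big|\frac{I(X;Y)}{nT}-\mathcal I_\infty\Big|=0 .
\]
\end{thm}

\begin{remark}
Some knowledge of $X_0$ appears to be necessary for Theorem~\ref{thm-main}(ii). If $X_0$ is withheld, the choice $K_v=\mathbb I$ gives static inference problems, including versions of noisy 3-XOR that are believed to be hard \cite{Fei02}. However, a small fraction of errors in $X_0$ is harmless (Theorem~\ref{thm-robust}). Moreover, over a long horizon $X_0$ is of negligible statistical value for predicting the data (Proposition~\ref{prop-cold}). Its role there is computational.
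\end{remark}

\begin{remark}
Theorem~\ref{thm-main} does not follow from the finite speed of the label dynamics, and it is false without \eqref{eq-stat}. Let $H$ be a cubic expander. Start all labels at $0$, and let each vertex draw a uniform sign at its first ring and keep it. Give each edge a channel of intensity $2+x(u)x(v)$. The edge counts reveal each product of signs with an error probability $p$ that tends to $0$ as $T\to\infty$. By expansion, a best-fitting sign vector has $O(pn)$ expected errors up to a global flip. One more channel, of intensity $2+x(v_0)$ at a vertex $v_0$ whose error probability is $O(p)$, resolves the flip. So the Bayes error at time $T$ is $O(p)$. Yet the local posterior is symmetric between the two signs whenever $v_0\notin B(v,r)$.
\end{remark}

\subsection{Discussions and other related works}

{\bf Boundary irrelevance.} The comparison of a local observer with an oracle is a standard route to optimality in block models. The property in Theorem~\ref{thm-main}(i) was named boundary irrelevance in \cite{ACGP21}, and it was proved for binary symmetric models on trees in \cite{YP24}. El Alaoui and Montanari \cite{EM21} showed that local algorithms are near-optimal on amenable graphs with a little side information, and that they can fail on random regular graphs. Our theorem covers lattices, expanders and graphs with many short cycles alike.

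\medskip\noindent{\bf High-dimensional filtering.} Rebeschini and van Handel \cite{RvH15a} proposed conditional decay of correlations as a way around the curse of dimensionality in filtering. They proved it, uniformly in time, under a weak-dependence assumption; see also \cite{RW22}. They also showed that conditioning can create a phase transition in a discrete-time model whose hidden dynamics has none \cite{RvH15b}. We need no weak dependence, but we treat a bounded horizon and average over the vertices.

\medskip\noindent{\bf Spatial coupling and the conservation law.} In coding and compressed sensing, a hard phase can be removed by chaining random systems and making one end of the chain easy \cite{KRU13,DJM13}. Translation invariance in the continuum limit is central to that phenomenon \cite{KRU15}. This is the idea behind our work: time is the chain and $X_0$ is the easy end. The existing proofs analyze density or state evolution, which is not available on a general graph.

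We use the following identity instead. The observation window can be lengthened at either end, and by stationarity the mutual information grows by the same amount. At the right end, the growth rate is the filtering loss. At the left end, it is the information that the data carry about one extra update at time zero. A better-informed observer has a smaller loss and more information. So two nested observers who both satisfy the identity must agree on both quantities. We prove a \emph{local} form of the identity, which applies approximately to the local observers and to the oracles. We then carry the agreement from time zero to all times, with an iteration modeled on Lanford's treatment of the BBGKY hierarchy \cite{Lan75}.

\medskip\noindent{\bf Open problems.} Our radius grows with the horizon. It is polynomial in $T$ and $1/\varepsilon$ in the setting of Theorem~\ref{thm-rate}, but in general the proof gives a very large value, and the algorithm is not meant to be practical. We do not know whether the guarantee can be made uniform in time on all graphs, or whether it holds at every vertex. We also do not treat unbounded degrees or covariates of growing dimension. In particular, the static model of \cite{GHL26} is not a special case of ours, and we make no claim about its hard phase with more communities.

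\subsection{Notation and paper organization}

We always assume $T\le T_0$. Constants $C$ depend only on $(\Delta,M,\kappa,T_0)$, constants $C_0$ depend only on $(\Delta,M,\kappa)$, and both may change from line to line. We set $b=(\Delta+1)^4$, which bounds the size of a ball of radius $4$. For matrices, $[O,O']=OO'-O'O$, and $|O|\le O'$ is meant entrywise. The all-ones vector is $\mathbf 1$. Put
\[
\eta(z)=z\log z-z+1,\qquad \mathsf d(\alpha\|\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta .
\]
On $[\kappa^{-1},\kappa]$ we have $\mathsf d(\alpha\|\beta)\ge(\alpha-\beta)^2/(2\kappa)$. If $\beta$ is a conditional expectation of $\alpha$, then $\E\,\mathsf d(\alpha\|\beta)=\E\eta(\alpha)-\E\eta(\beta)$. For a function of the data, $\nabla_{a,t}F(y)=F(y+\delta_{a,t})-F(y)$. All our test functions grow at most exponentially in the number of data points.

We use three standard facts on point processes \cite{LP17,Bre81}.
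\begin{enumerate}
\item[(P1)] (Mecke) If $\Pi$ is Poisson with finite intensity $\lambda$, then $\E\sum_{z\in\Pi}f(z,\Pi-\delta_z)=\int\E f(z,\Pi)\,\lambda(dz)$.
\item[(P2)] If $\Pi_\theta$ is Poisson with intensity $(1-\theta)\lambda_0+\theta\lambda_1$, then $\frac{d}{d\theta}\E F(\Pi_\theta)=\int\E\nabla_zF(\Pi_\theta)\,(\lambda_1-\lambda_0)(dz)$.
\item[(P3)] The relative entropy between Poisson processes with densities $\lambda'$ and $\lambda$ is $\int\mathsf d(\lambda'\|\lambda)$. Suppose that $Y$ has stochastic intensity $\lambda_a(t)\in[\kappa^{-1},\kappa]$ given its own past and a random variable $\zeta$. Then the expected relative entropy of its law given $\zeta$, with respect to the unit-rate Poisson process, is $\sum_a\int_0^T\E\eta(\lambda_a(t))\,dt$.
\end{enumerate}

Section~\ref{sec-cons} proves the conservation law. Section~\ref{sec-alg} presents the algorithm and deduces the remaining results from Theorem~\ref{thm-main}(i), which is proved in Section~\ref{sec-stat}. The appendices contain the proofs of four auxiliary lemmas.

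\section{An information-theoretic conservation law}\label{sec-cons}

In this section we show that the local observer and the oracle nearly agree at the two ends of the time interval.

\subsection{Observers and insertions}

An \emph{observer} is a pair $\sigma=(U,R)$ of subsets of $V$. Its information is the $\sigma$-field $\cG_\sigma$ generated by $(X_0,Y^U,\xi^R)$. We order observers by inclusion in both coordinates, and we set
\[
(v,r)^-=(B(v,r),\emptyset),\qquad (v,r)^+=(V,V\setminus B(v,r)).
\]
Let $D_a$ be the diagonal matrix with entries $\psi_a(x)$, and let
\[
\mathcal H^\sigma=\sum_{w\notin R}(K_w-\mathbb I)-\sum_{a\in\cA_U}(D_a-\mathbb I).
\]
The \emph{events} seen by $\sigma$ are the points of $Y^U$ and the rings of $\xi^R$. To a point in channel $a$ we attach $D_a$. To a ring at $u\in R$ we attach the $0$--$1$ matrix of the map that it performs, which is supported on $N(u)$. If the events in $(s,t]$ occur at times $t_1<\dots<t_m$ and have matrices $E_1,\dots,E_m$, put
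\[
W^\sigma_{s,t}=e^{(t_1-s)\mathcal H^\sigma}E_1\,e^{(t_2-t_1)\mathcal H^\sigma}\cdots E_m\,e^{(t-t_m)\mathcal H^\sigma}.
\]
This matrix has nonnegative entries. For any matrix $O$, define
\begin{equation}\label{eq-bracket}
Z^\sigma(x)=(W^\sigma_{0,T}\mathbf 1)(x),\qquad \ell^\sigma=\log Z^\sigma(X_0),\qquad
\la O\ra^\sigma_t=\frac{(W^\sigma_{0,t}\,O\,W^\sigma_{t,T}\mathbf 1)(X_0)}{Z^\sigma(X_0)} .
\end{equation}
Let $P^\sigma_x$ be the law of $(Y^U,\xi^R)$ when the labels start from $x$. Let $\Qb$ be the law under which $X_0$ and $\xi$ are as before and $Y$ is an independent unit-rate Poisson process. By the Feynman--Kac formula, $Z^\sigma(x)$ is the density of $P^\sigma_x$ with respect to $\Qb$.

\begin{lemma}\label{lem-ins}
Let $\sigma=(U,R)$ be an observer and let $F$ be $\cG_\sigma$-measurable.
\begin{enumerate}
\item[(a)] If $\sigma\le\sigma'$, then $\la O\ra^\sigma_t=\E[\la O\ra^{\sigma'}_t\mid\cG_\sigma]$. Hence $\E^{O,t}[F]:=\E[F\la O\ra^\sigma_t]$ does not depend on the choice of $\sigma$.
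\item[(b)] If $O$ is diagonal with entries $f(x)$, then $\la O\ra^\sigma_t=\E[f(X_t)\mid\cG_\sigma]$. If $O$ is stochastic, then $\E^{O,t}$ is the expectation in the model with one extra transition $O$ at time $t$, performed after $X_0$ is recorded. If $|O|\le O'$, then $|\la O\ra^\sigma_t|\le\la O'\ra^\sigma_t$.
\item[(c)] $\nabla_{a,t}\ell^\sigma=\mathbf 1_{\{a\in\cA_U\}}\log\la D_a\ra^\sigma_t$, which is at most $\log\kappa$ in absolute value.
\item[(d)] If $O$ is supported on a set disjoint from $\bigcup_{u\in R}N(u)$, then $t\mapsto\E^{O,t}[F]$ is absolutely continuous, and
\begin{equation}\label{eq-deriv}
\frac{d}{dt}\E^{O,t}[F]=\sum_{w\in V}\E^{[K_w,O],t}[F]+\sum_{a\in\cA_V}\E^{[D_a,O],t}[\nabla_{a,t}F].
\end{equation}
\end{enumerate}
\end{lemma}

The next lemma contains the usual finite-speed estimate for particle systems \cite{Lig85}. It also says that a local change of the hidden process keeps rare events rare. Define $p(d)=\sum_{m\ge(d-1)/2}(bT_0)^m/m!$, which decays faster than any exponential.

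\begin{lemma}\label{lem-speed}
Let $X,X'$ be label processes driven by the same clocks and marks. Suppose that they differ only through their initial labels on a fixed set $S$, and through transitions supported on $S$ that are performed in just one of them. Let $\mathcal D_u$ be the event that they differ somewhere in $N(u)\times[0,T]$.
\begin{enumerate}
\item[(a)] We have $\Pb(\mathcal D_u)\le p(\dist(u,S))$, and hence $\sum_u\Pb(\mathcal D_u)^{1/2}\le C|S|$.
\item[(b)] Let $\omega$ denote all the hidden randomness. Given $\omega$, let $Y^\theta$ be Poisson with intensity $(1-\theta)\psi_a(X_t)+\theta\psi_a(X'_t)$, where $0\le\theta\le1$. If $0\le F\le1$ and $\E F(\omega,Y^0)\le\delta<1$, then
\[
\E F(\omega,Y^\theta)\le\frac{C(1+|S|)}{\log(1/\delta)} .
\]
\end{enumerate}
\end{lemma}

These two lemmas are proved in Appendices~\ref{app-ins} and~\ref{app-speed}.

\subsection{The local conservation law}

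Define the \emph{filtering loss} and the \emph{initial information} at $v$ by
\[
g^\sigma_v=\sum_{a\in\cA_v}\E\,\mathsf d\big(\psi_a(X_T)\,\|\,\la D_a\ra^\sigma_T\big),\qquad
h^\sigma_v=\sum_{x,x'}\mu(x)K_v(x,x')\,\KL\big(P^\sigma_{x'}\,\|\,P^\sigma_x\big).
\]
By Jensen's inequality, $g^\sigma_v$ is nonincreasing in $\sigma$. By data processing, $h^\sigma_v$ is nondecreasing in $\sigma$. For a function $F$ of $(X_0,Y,\xi)$, define the \emph{current}
\begin{equation}\label{eq-current}
\cJ(v,w;F)=\int_0^T\Big(\E^{[K_w,K_v],t}[F]+\sum_{a\in\cA_w}\E^{[D_a,K_v],t}[\nabla_{a,t}F]-\sum_{a\in\cA_v}\E^{[D_a,K_w],t}[\nabla_{a,t}F]\Big)dt .
\end{equation}
It is linear in $F$ and antisymmetric in $(v,w)$. It vanishes if $\dist(v,w)>2$, since matrices with disjoint supports commute.

\begin{lemma}\label{lem-cons}
If $\sigma=(U,R)$ satisfies $v\in U$ and $R\cap B(v,2)=\emptyset$, then
\[
h^\sigma_v-g^\sigma_v=\sum_{w\in B(v,2)}\cJ(v,w;\ell^\sigma).
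\]
\end{lemma}

\begin{proof}
We first slide an extra update at $v$ from time $0$ to time $T$. Let $\phi(t)=\E^{K_v,t}[\ell^\sigma]$. Since $K_v\mathbf 1=\mathbf 1$, we have $\phi(T)=\E\ell^\sigma$. Using \eqref{eq-stat} for the first expression below,
\[
\phi(T)=\sum_{x,x'}\mu(x)K_v(x,x')\int\log Z^\sigma(x')\,dP^\sigma_{x'},\qquad
\phi(0)=\sum_{x,x'}\mu(x)K_v(x,x')\int\log Z^\sigma(x)\,dP^\sigma_{x'} .
\]
Thus $h^\sigma_v=\phi(T)-\phi(0)$, and \eqref{eq-deriv} gives
\begin{equation}\label{eq-h}
h^\sigma_v=\int_0^T\sum_w\Big(\E^{[K_w,K_v],t}[\ell^\sigma]+\sum_{a\in\cA_w}\E^{[D_a,K_v],t}[\nabla_{a,t}\ell^\sigma]\Big)dt .
\end{equation}

Next we slide a channel $a\in\cA_v$. The matrix $D_a$ commutes with the matrix of every event seen by $\sigma$. By \eqref{eq-bracket}, the function $m(t)=\la D_a\ra^\sigma_t$ is therefore continuous, and between events
\[
m'(t)=\la[\mathcal H^\sigma,D_a]\ra^\sigma_t=-\sum_w\la[D_a,K_w]\ra^\sigma_t .
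\]
Moreover, $m(0)=\psi_a(X_0)$ has the same law as $\psi_a(X_T)$. Since $\eta'(m(t))=\log m(t)=\nabla_{a,t}\ell^\sigma$, we get
\[
\E\,\mathsf d\big(\psi_a(X_T)\|m(T)\big)=\E\eta(m(0))-\E\eta(m(T))=\int_0^T\sum_w\E^{[D_a,K_w],t}[\nabla_{a,t}\ell^\sigma]\,dt .
\]
Sum this over $a\in\cA_v$ and subtract it from \eqref{eq-h}.
\end{proof}

\subsection{Comparing the local observer with the oracle}

If every vertex used the same observer, the currents would cancel in the sum over $v$. Our observers vary with $v$, but nearby vertices assign almost the same value to a current at a typical radius. The next lemma, proved in Appendix~\ref{app-current}, makes this precise.

\begin{lemma}\label{lem-current}
Let $\dist(v,w)\le2$ and $r\ge8$. Fix a sign and put $\Xi_\rho=\ell^{(v,\rho)^\pm}-\ell^{(w,\rho)^\pm}$. Then
\[
\frac1{r-3}\sum_{\rho=4}^r|\cJ(v,w;\Xi_\rho)|\le\frac{C}{\sqrt{\log r}} .
\]
If the labels move independently, the left side is at most $C_0(1+T)r^{-1/4}$.
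\end{lemma}

Define
\[
\Gap(r)=\frac1n\sum_{v}\Big[\big(g_v^{(v,r)^-}-g_v^{(v,r)^+}\big)+\big(h_v^{(v,r)^+}-h_v^{(v,r)^-}\big)\Big].
\]
Both differences are nonnegative and nonincreasing in $r$.

\begin{proposition}\label{prop-gap}
For $r\ge8$ we have $\Gap(r)\le C/\sqrt{\log r}$. If the labels move independently, then $\Gap(r)\le C_0(1+T)r^{-1/4}$.
\end{proposition}

\begin{proof}
For $\rho\ge4$, Lemma~\ref{lem-cons} and antisymmetry give
\[
\Sigma^\pm_\rho:=\sum_v\big(h_v^{(v,\rho)^\pm}-g_v^{(v,\rho)^\pm}\big)=\frac12\sum_v\sum_{w\in B(v,2)}\cJ\big(v,w;\ell^{(v,\rho)^\pm}-\ell^{(w,\rho)^\pm}\big).
\]
For $\rho\le r$ we have $n\Gap(r)\le n\Gap(\rho)=\Sigma^+_\rho-\Sigma^-_\rho$. Average over $4\le\rho\le r$ and apply Lemma~\ref{lem-current} to each of the at most $bn$ pairs.
\end{proof}

\section{Efficient algorithms based on local posteriors}\label{sec-alg}

\subsection{The recovery algorithm and theoretical guarantees}

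The local posterior still involves the hidden dynamics on the whole graph. To remove this dependence, define the \emph{truncated model at $v$} by keeping only the clocks in $B(v,2r)$ and the channels in $\cA_{B(v,r)}$. It is a hidden Markov model with state space $[q]^{B(v,2r+1)}$.

\begin{algorithm}[ht]
\caption{Recovery in dynamic contextual multi-layer models}\label{alg}
\begin{algorithmic}[1]
\STATE {\bf Input:} The matrices $K_v$, the intensities $\psi_a$, the labels $X_0$, the data $Y$, a time $t$ and a radius $r$.
\STATE For each $v$, form the matrices $W_{0,t}$ and $W_{t,T}$ of the truncated model at $v$ from $Y^{B(v,r)}$.
\STATE Use \eqref{eq-bracket} to compute the posterior $\widehat\pi_{v,t}$ of $X_t|_{N(v)}$ in that model.
\STATE {\bf Output:} For each $v$, the law $\widehat\pi_{v,t}$ and a most likely label $\widehat x(v)$ under it.
\end{algorithmic}
\end{algorithm}

The algorithm does not use $\mu$. We charge constant time for a product or an exponential of matrices of bounded size.

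\begin{proof}[Proof of Theorem~\ref{thm-main}(ii), assuming (i)]
Each data point is used by boundedly many vertices, and the expected number of points is at most $\kappa MT_0n$. This gives the running time.

Couple the full and the truncated model through the same clocks. Every transition performed in only one of them is supported on $S=V\setminus B(v,2r-1)$. By Lemma~\ref{lem-speed}(a), the two laws of $(X_0,X_t|_{N(v)},Y^{B(v,r)})$ are within total variation
\[
\epsilon_r=(\Delta+1)^rp(r),
\]
which tends to $0$. If two joint laws are within $\epsilon_r$, their conditional laws are within $2\epsilon_r$ on average. Hence
\begin{equation}\label{eq-trunc}
\E\,\TV(\widehat\pi_{v,t},\pi^-_{v,t,r})\le2\epsilon_r .
\end{equation}
Finally, $\pi_{v,t}=\E[\pi^+_{v,t,r}\mid X_0,Y]$, so Jensen's inequality gives $\E\,\TV(\pi_{v,t},\pi^-_{v,t,r})\le\E\,\TV(\pi^+_{v,t,r},\pi^-_{v,t,r})$. Apply (i) with $\varepsilon/2$.
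\end{proof}

Temporal networks are often recorded as $J$ \emph{snapshots}, meaning the counts of each channel in $J$ time bins of equal length. We then give each point an independent uniform time in its bin before running the algorithm.

\begin{thm}\label{thm-robust}
For every $\varepsilon>0$ there are $r$, $J_0$ and $\delta>0$, depending only on $(\Delta,M,\kappa,T_0,\varepsilon)$, with the following property. Run Algorithm~\ref{alg} on $J\ge J_0$ snapshots and on any labeling that differs from $X_0$ in at most $\delta n$ places. Then the expected fraction of errors in $\widehat x$ is at most $\Err^*_t+3\varepsilon$.
\end{thm}

\begin{proof}
Take $r$ from Theorem~\ref{thm-main}(ii). With exact inputs, the excess error at $v$ is at most $2\E\,\TV(\widehat\pi_{v,t},\pi_{v,t})$, whose average is at most $2\varepsilon$.

Given $X$, the data with resampled times are Poisson, with intensities averaged over the bins. Averaging changes the intensity of $a\in\cA_u$ only in bins that contain a ring in $B(u,2)$. These bins have expected total length at most $bT^2/J$. So the law of $(X,Y^{B(v,r)})$ changes by at most $C(\Delta+1)^r/J$ in total variation.

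The wrong initial labels affect at most $(\Delta+1)^{2r+1}\delta n$ outputs. Choose $J_0$ and $\delta$ so that these two losses sum to at most $\varepsilon$.
\end{proof}

For filtering with independently moving labels, the radius is polynomial in $T$ and $1/\varepsilon$.

\begin{thm}\label{thm-rate}
If the labels move independently and $r\ge8$, then
\[
\frac1n\sum_v\sum_{a\in\cA_v}\E\big(\pi_{v,T}(\psi_a)-\widehat\pi_{v,T}(\psi_a)\big)^2\le C_0(1+T)r^{-1/4}.
\]
\end{thm}

\begin{proof}
The labels in $B(v,r+1)$ evolve autonomously, so $\widehat\pi_{v,T}=\pi^-_{v,T,r}$. The inner sum is at most $2\kappa\big(g_v^{(v,r)^-}-g_v^{(V,\emptyset)}\big)$, and $g_v^{(V,\emptyset)}\ge g_v^{(v,r)^+}$. Apply Proposition~\ref{prop-gap}.
\end{proof}

\subsection{The mutual information and the value of the initial labels}

Write $g^\sigma_v(t)$ for the filtering loss with horizon $t$. Apply (P3) with $\zeta=X$ and with $\zeta=X_0$, and subtract. This gives
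\begin{equation}\label{eq-MI}
I(X;Y\mid X_0)=\int_0^T\sum_vg_v^{(V,\emptyset)}(t)\,dt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
By Proposition~\ref{prop-gap}, replacing $(V,\emptyset)$ with $(v,r)^-$ in \eqref{eq-MI} costs at most $Cn/\sqrt{\log r}$. The function $\mathsf d$ is bounded and Lipschitz on $[\kappa^{-1},\kappa]^2$. By \eqref{eq-trunc} and the coupling that precedes it, computing each loss in the truncated model costs a further $Cn\epsilon_r$. After division by $n$, what remains is the expectation of a bounded function of the marked $(2r+1)$-ball at a uniform vertex. It therefore converges, and letting $r\to\infty$ gives the existence and locality of $\mathcal I(T)$. The same argument, with Theorem~\ref{thm-main}(ii), applies to
\[
\Err^*_t=\frac1n\sum_v\E\Big[1-\max_{i\in[q]}\pi_{v,t}(x(v)=i)\Big].
\]

By the Markov property and stationarity, also revealing $X_s$ turns the filtering problem with horizon $t$ into the one with horizon $t-s$. Thus $g_v^{(V,\emptyset)}(t)$ is nondecreasing in $t$. It is also bounded by $C_0$, so $\mathcal I(T)/T$ increases to a finite limit. Finally, $I(X;Y)-I(X;Y\mid X_0)=I(X_0;Y)\in[0,n\log q]$.
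\end{proof}

The last bound also shows that the algorithm reproduces the optimal predictions of an observer who does not know $X_0$. This is a standard entropy argument; compare \cite{RvH15b}.

\begin{proposition}\label{prop-cold}
For $a\in\cA_v$, let $\widehat\psi_a(t)=\widehat\pi_{v,t}(\psi_a)$ be computed from the data up to time $t$. For $r\ge8$,
\[
\frac1{nT}\int_0^T\sum_a\E\Big(\widehat\psi_a(t)-\E\big[\psi_a(X_t)\mid Y|_{[0,t]}\big]\Big)^2dt\le\frac{4\kappa\log q}{T}+\frac{C}{\sqrt{\log r}} .
\]
\end{proposition}

\begin{proof}
Let $\alpha_a(t)$ and $\beta_a(t)$ be the conditional means of $\psi_a(X_t)$ given $Y|_{[0,t]}$, with and without $X_0$. By (P3),
\[
\sum_a\int_0^T\E\,\mathsf d(\alpha_a(t)\|\beta_a(t))\,dt=I(X_0;Y)\le n\log q .
\]
Proposition~\ref{prop-gap} and \eqref{eq-trunc} give $\sum_a\E(\widehat\psi_a(t)-\alpha_a(t))^2\le Cn/\sqrt{\log r}$. Now use $(\widehat\psi-\beta)^2\le2(\widehat\psi-\alpha)^2+4\kappa\,\mathsf d(\alpha\|\beta)$.
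\end{proof}

\section{Statistical analysis of the local posteriors}\label{sec-stat}

Proposition~\ref{prop-gap} concerns only likelihood ratios at time $0$ and intensities at time $T$. We now extend the agreement to all local functions and all times. Differentiating a posterior mean in time produces commutators with the matrices $K_w$, so we must also control averages of products of these matrices.

\subsection{The hierarchy of local averages}

Fix a vertex $o$ and a radius $r$, and use superscripts $\pm$ for the observers $(o,r)^\pm$. For a word $\mathbf v=(v_1,\dots,v_k)$ of vertices, set
\[
K_{\mathbf v}=K_{v_1}\cdots K_{v_k},\qquad S(\mathbf v)=\big\{u:\dist(u,\{o,v_1,\dots,v_k\})\le3\big\}.
\]
An \emph{extension} of $\mathbf v$ is a word $(w,\mathbf v)$ or $(\mathbf v,w)$ such that $N(w)$ meets $S(\mathbf v)$. Counted with multiplicity, there are at most $2b(k+1)$ extensions. Let $\mathcal W_k$ be the set of words obtained from the empty word by at most $k$ extensions. Their letters lie in $B(o,4k)$.

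Let $\mathcal O(\mathbf v)$ be the set of matrices $O$ supported on $S(\mathbf v)$ with $|O|\le K_{\mathbf v}$. Define
\[
\mathsf D_t(\mathbf v)=\max_{O\in\mathcal O(\mathbf v)}\big|\la O\ra^+_t-\la O\ra^-_t\big|,\qquad d_t(k)=\max_{\mathbf v\in\mathcal W_k}\E\,\mathsf D_t(\mathbf v).
\]
For the empty word, $\mathcal O(\emptyset)$ contains every diagonal matrix supported on $N(o)$ with entries in $[-1,1]$. Hence
\begin{equation}\label{eq-TVd}
2\,\E\,\TV(\pi^+_{o,t,r},\pi^-_{o,t,r})\le d_t(0).
\end{equation}

The initial information controls the whole hierarchy at time zero. The proof is in Appendix~\ref{app-init}.

\begin{lemma}\label{lem-init}
If $h^+_u-h^-_u\le\delta<1$ for all $u\in B(o,4k)$, then $d_0(k)\le Ck^2/\log(1/\delta)$.
\end{lemma}

The next lemma carries this control forward by a time step that does not depend on $k$.

\begin{lemma}\label{lem-prop}
There are $A\ge1$ and $t_0>0$, depending only on $(\Delta,M,\kappa)$, such that
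\[
d_t(k)\le4(2A)^k\Big(\sqrt{d_s(k+m)}+2^{-m}\Big)
\]
whenever $0\le s\le t\le\min(s+t_0,T)$, $m\ge1$ and $r\ge4(k+m)+4$.
\end{lemma}

\begin{proof}
{\bf Step 1: a pathwise inequality.} Let $\mathbf v\in\mathcal W_{k+m}$, and let $\cA(\mathbf v)$ be the set of channels at vertices within distance $2$ of a letter of $\mathbf v$. Both observers see these channels. If $a\notin\cA(\mathbf v)$ and $K_{\mathbf v}(x,x')>0$, then $\psi_a(x)=\psi_a(x')$. For such $a$, the matrix $D_a$ therefore commutes with all of $\mathcal O(\mathbf v)$. By the choice of $r$, so do the matrices of the rings seen by the oracle.

Write $Y_a(u,t]$ for the number of points of channel $a$ in $(u,t]$. Let $\Lambda_u$ be the diagonal matrix with entries $\prod_{a\in\cA(\mathbf v)}\psi_a(x)^{Y_a(u,t]}e^{-(t-u)\psi_a(x)}$. It is supported on $S(\mathbf v)$. For $O\in\mathcal O(\mathbf v)$ put $O_u=\Lambda_uO\Lambda_u^{-1}$. Then $O_t=O$, and
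\[
\frac{O_u}{\Gamma_{u,t}(\mathbf v)}\in\mathcal O(\mathbf v),\qquad\text{where}\quad\Gamma_{u,t}(\mathbf v)=\prod_{a\in\cA(\mathbf v)}\kappa^{2Y_a(u,t]}e^{\kappa(t-u)} .
\]
For either observer, $u\mapsto W_{0,u}O_uW_{u,T}$ is continuous on $[s,t]$. Indeed, at a point $(a,u)$ with $a\in\cA(\mathbf v)$, its left limit is
\[
W_{0,u-}\,(D_aO_uD_a^{-1})\,(D_aW_{u,T})=W_{0,u}O_uW_{u,T},
\]
and all other events commute with $O_u$. Between events, $\partial_uO_u=\sum_{a\in\cA(\mathbf v)}[D_a,O_u]$, which cancels the channel terms in $[\mathcal H^\pm,O_u]$. So both observers satisfy the same equation:
\[
\la O\ra^\pm_t=\la O_s\ra^\pm_s+\int_s^t\sum_{w:\,N(w)\cap S(\mathbf v)\ne\emptyset}\la K_wO_u-O_uK_w\ra^\pm_u\,du .
\]
After division by $\Gamma_{u,t}(\mathbf v)$, the matrices $K_wO_u$ and $O_uK_w$ lie in $\mathcal O(w,\mathbf v)$ and $\mathcal O(\mathbf v,w)$. Subtracting the two equations gives
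\begin{equation}\label{eq-duhamel}
\mathsf D_t(\mathbf v)\le\Gamma_{s,t}(\mathbf v)\mathsf D_s(\mathbf v)+\int_s^t\Gamma_{u,t}(\mathbf v)\sum_{\mathbf w\text{ extends }\mathbf v}\mathsf D_u(\mathbf w)\,du .
\end{equation}

{\bf Step 2: iteration.} Now let $\mathbf v\in\mathcal W_k$. Let $\mathcal E_j$ be the multiset of words obtained from $\mathbf v$ by $j$ extensions. Then
\[
|\mathcal E_j|\le(2b)^j(k+1)\cdots(k+j)\le2^k(4b)^jj!\,.
\]
If $\mathbf w'$ extends $\mathbf w$, then $\Gamma_{s,u}(\mathbf w')\Gamma_{u,t}(\mathbf w)\le\Gamma_{s,t}(\mathbf w')$. By Lemma~\ref{lem-ins}(b),
\[
\mathsf D_u(\mathbf w)\le\mathsf M_u(\mathbf w):=\la K_{\mathbf w}\ra^+_u+\la K_{\mathbf w}\ra^-_u .
\]
Iterating \eqref{eq-duhamel} $m$ times therefore gives
\begin{equation}\label{eq-iter}
\mathsf D_t(\mathbf v)\le\sum_{j<m}\frac{(t-s)^j}{j!}\sum_{\mathbf w\in\mathcal E_j}\Gamma_{s,t}(\mathbf w)\mathsf D_s(\mathbf w)
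+\sum_{\mathbf w\in\mathcal E_m}\int_s^t\frac{(t-u)^{m-1}}{(m-1)!}\Gamma_{s,t}(\mathbf w)\mathsf M_u(\mathbf w)\,du .
\end{equation}

{\bf Step 3: expectations.} The matrix $K_{\mathbf w}$ is stochastic. Under $\E^{K_{\mathbf w},u}$ the data are thus still conditionally Poisson, with intensities at most $\kappa$. For $\mathbf w\in\mathcal E_j$ we have $|\cA(\mathbf w)|\le bM(k+j)$, and both observers can compute $\Gamma_{s,t}(\mathbf w)$. So for $t-s\le1$,
\[
\E\big[\Gamma_{s,t}(\mathbf w)^2\mathsf M_u(\mathbf w)\big]=2\,\E^{K_{\mathbf w},u}\big[\Gamma_{s,t}(\mathbf w)^2\big]\le2A^{k+j},\qquad A=e^{bM(\kappa^5+2\kappa)} .
\]
Since $\Gamma\ge1$, the same bound holds without the square. By Cauchy--Schwarz and $\mathsf D_s\le\mathsf M_s$,
\[
\E\big[\Gamma_{s,t}(\mathbf w)\mathsf D_s(\mathbf w)\big]\le2A^{k+j}\sqrt{d_s(k+m)} .
\]
Take $t_0=1/(8bA)$. The $j$th term of \eqref{eq-iter} then has expectation at most $2(2A)^k2^{-j}\sqrt{d_s(k+m)}$, and the remainder has expectation at most $2(2A)^k2^{-m}$. Summing proves the lemma.
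\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}(i)}

Let $j_*=\lceil T_0/t_0\rceil$, $k_0=0$ and $\varepsilon_0=\varepsilon$. For $j<j_*$, choose $m_j\ge1$ with $4(2A)^{k_j}2^{-m_j}\le\varepsilon_j/2$, and set
\[
k_{j+1}=k_j+m_j,\qquad\varepsilon_{j+1}=\Big(\frac{\varepsilon_j}{8(2A)^{k_j}}\Big)^2 .
\]
Write $k=k_{j_*}$ and take $r\ge8k+16$. Split $[0,t]$ into $j_*$ equal intervals and apply Lemma~\ref{lem-prop} on each. This shows that $d_0(k)\le\varepsilon_{j_*}$ implies $d_t(0)\le\varepsilon$. Choose $\delta\in(0,1)$ so that the bound in Lemma~\ref{lem-init} is at most $\varepsilon_{j_*}$. Both $k$ and $\delta$ depend only on $(\Delta,M,\kappa,T_0,\varepsilon)$.

Put $r'=\lfloor r/2\rfloor$, and call a vertex $u$ \emph{bad} if $h_u^{(u,r')^+}-h_u^{(u,r')^-}>\delta$. There are at most $n\Gap(r')/\delta$ bad vertices. For $u\in B(o,4k)$ we have $B(u,r')\subset B(o,r)$, and so
\[
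(u,r')^-\le(o,r)^-\le(o,r)^+\le(u,r')^+ .
\]
If $B(o,4k)$ contains no bad vertex, the hypothesis of Lemma~\ref{lem-init} therefore holds. By \eqref{eq-TVd}, we then have $\E\,\TV(\pi^+_{o,t,r},\pi^-_{o,t,r})\le\varepsilon/2$. The remaining vertices $o$ form a fraction at most $(\Delta+1)^{4k}\Gap(r')/\delta$ of $V$. By Proposition~\ref{prop-gap}, this fraction is at most $\varepsilon/2$ once $r$ is large enough in terms of $(\Delta,M,\kappa,T_0,\varepsilon)$. \qed

\appendix

\section{Supplementary proofs in Section~\ref{sec-cons}}

\subsection{Proof of Lemma~\ref{lem-ins}}\label{app-ins}

Let $G^\sigma_t(O)=(W^\sigma_{0,t}OW^\sigma_{t,T}\mathbf 1)(X_0)$, so that $\E[F\la O\ra^\sigma_t]=\E_\Qb[F\,G^\sigma_t(O)]$. Under $\Qb$, averaging over the points of a channel $a$ adds $D_a-\mathbb I$ to the generator. Averaging over the rings at $w$ adds $K_w-\mathbb I$. Events before and after time $t$ are independent. Hence $\E_\Qb[G^{\sigma'}_t(O)\mid\cG_\sigma]=G^\sigma_t(O)$, which proves (a).

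Part (b) follows from the Feynman--Kac formula, Bayes' rule and the nonnegativity of $W^\sigma$. Adding a point $(a,t)$ with $a\in\cA_U$ inserts $D_a$ at time $t$, which proves (c).

For (d), drop the superscript and display the dependence on the data $y$. Between events, $\partial_tG_t(O;y)=G_t([\mathcal H^\sigma,O];y)$. A ring of $\xi^R$ causes no jump, because its matrix commutes with $O$. Therefore
\[
G_t(O;y)-G_s(O;y)=\int_s^tG_u([\mathcal H^\sigma,O];y)\,du+\sum_{(a,u)\in y^U,\ s<u\le t}G_u([D_a,O];y-\delta_{a,u}).
\]
Multiply by $F$ and integrate under $\Qb$. By (P1), the last sum contributes
\[
\sum_{a\in\cA_U}\int_s^t\E^{[D_a,O],u}\big[F(\cdot+\delta_{a,u})\big]du .
\]
The channel terms of $\mathcal H^\sigma$ subtract the same expression with $F$ in place of $F(\cdot+\delta_{a,u})$. This gives \eqref{eq-deriv}, since $[K_w,O]=0$ for $w\in R$ and $\nabla_{a,u}F=0$ for $a\notin\cA_U$. \qed

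\subsection{Proof of Lemma~\ref{lem-speed}}\label{app-speed}

A common ring at $w$ can create a disagreement only within $N(w)$, and only if $N(w)$ already contains one. Trace a disagreement in $N(u)$ backward in time. This gives $m\ge0$ rings at decreasing times, at vertices $u_1,\dots,u_m$, such that $u_0=u$, $\dist(u_{j-1},u_j)\le2$ and $N(u_m)\cap S\ne\emptyset$. In particular, $\dist(u,S)\le2m+1$. The expected number of such chains of length $m$ is at most $(bT)^m/m!$. This gives the first bound in (a). The second follows because at most $|S|(\Delta+1)^d$ vertices lie at distance $d$ from $S$.

For (b), the intensities of $Y^\theta$ and $Y^0$ agree on $\cA_u$ outside the event $\mathcal D_u$. By (P3) and (a), the relative entropy of $(\omega,Y^\theta)$ with respect to $(\omega,Y^0)$ is at most $C|S|$. With $\lambda=\log(1/\delta)$, the variational formula for relative entropy gives
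\[
\lambda\,\E F(\omega,Y^\theta)\le C|S|+\log\E e^{\lambda F(\omega,Y^0)}\le C|S|+\log(1+e^\lambda\delta)=C|S|+\log2 .
\]
This proves (b). \qed

\subsection{Proof of Lemma~\ref{lem-current}}\label{app-current}

{\bf Step 1: the gradients are small.} Put $F_{a,s}=\frac1{r-3}\sum_{\rho=4}^r|\nabla_{a,s}\Xi_\rho|$, so that $0\le F_{a,s}\le2\log\kappa$. We claim that for every channel $a$ and every time $s$,
\begin{equation}\label{eq-small}
\E F_{a,s}\le C_0r^{-1/2}.
\end{equation}
Let $m_\rho=\la D_a\ra_s^{(v,\rho)^\pm}$ and $m'_\rho=\la D_a\ra_s^{(w,\rho)^\pm}$. The sequence $(m_\rho)$ is a martingale or a reversed martingale, bounded by $\kappa$. The observers $(v,\rho)^\pm$ and $(w,\rho)^\pm$ both lie between $(v,\rho-2)^\pm$ and $(v,\rho+2)^\pm$. By orthogonality of increments,
\[
\sum_{\rho\ge4}\E(m_\rho-m'_\rho)^2\le4\sum_{\rho\ge4}\E(m_{\rho+2}-m_{\rho-2})^2\le16\kappa^2 .
\]
For all but at most two values of $\rho$, channel $a$ is seen by both observers or by neither. For those values, Lemma~\ref{lem-ins}(c) gives $|\nabla_{a,s}\Xi_\rho|\le\kappa|m_\rho-m'_\rho|$. Cauchy--Schwarz now yields \eqref{eq-small}.

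{\bf Step 2: the channel terms of \eqref{eq-current}.} For $u\in\{v,w\}$ we have $|[D_a,K_u]|\le\kappa K_u$. Hence
\begin{equation}\label{eq-chan}
\frac1{r-3}\sum_{\rho=4}^r\big|\E^{[D_a,K_u],t}[\nabla_{a,t}\Xi_\rho]\big|\le\kappa\,\E^{K_u,t}[F_{a,t}] .
\end{equation}
By \eqref{eq-small} and Lemma~\ref{lem-speed}(b) with $S=N(u)$ and $\theta=1$, the right side is at most $C/\log r$. For bounded $r$ this is trivial, since $F_{a,t}$ is bounded.

{\bf Step 3: the first term of \eqref{eq-current}.} It suffices to bound $\E^{O,t}[\Xi_\rho]-\E\Xi_\rho$ for $O=K_wK_v$ and for $O=K_vK_w$. Let $X'$ be the process with the extra transition $O$ at time $t$. Couple it to $X$ as in Lemma~\ref{lem-speed}, with $S=N(v)\cup N(w)$. By (P2),
\[
\E^{O,t}[\Xi_\rho]-\E\Xi_\rho=\int_0^1\sum_a\int_0^T\E\Big[\big(\psi_a(X'_s)-\psi_a(X_s)\big)\nabla_{a,s}\Xi_\rho(X_0,Y^\theta,\xi)\Big]ds\,d\theta .
\]
The average over $\rho$ of the absolute value is therefore at most
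\[
\kappa\int_0^1\sum_u\sum_{a\in\cA_u}\int_0^T\E\big[\mathbf 1_{\mathcal D_u}F_{a,s}(X_0,Y^\theta,\xi)\big]ds\,d\theta
\le\frac{C}{\sqrt{\log r}}\sum_u\Pb(\mathcal D_u)^{1/2}\le\frac{C}{\sqrt{\log r}} .
\]
Here we used Cauchy--Schwarz, \eqref{eq-small} and both parts of Lemma~\ref{lem-speed}. Integrating Steps 2 and 3 over $t$ proves the first assertion.

{\bf Step 4: independently moving labels.} Now all the matrices $K_u$ commute, so only \eqref{eq-chan} remains. Fix $a$, $t$ and $u\in\{v,w\}$, and write $F=F_{a,t}$. Since $\rho\ge4$, the function $F$ involves no clock in $B(u,2)$. By \eqref{eq-deriv}, the map $s\mapsto\E^{K_u,s}[F]$ is then $C_0$-Lipschitz.

Let $I\subset[0,T]$ be an interval of length $\tau=\min(T,1)r^{-1/4}$ that contains $t$, and let $\nu$ be the number of rings of $\xi_u$ in $I$. By (P1) and the bound $\nu\le1+\nu(\nu-1)$,
\[
\int_I\E^{K_u,s}[F]\,ds=\E[\nu F]\le\E F+2\tau^2\log\kappa .
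\]
Thus $\E^{K_u,t}[F]\le\E F/\tau+C_0\tau\le C_0r^{-1/4}/\min(T,1)$. Integrating over $t$ proves the second assertion. \qed

\section{Supplementary proofs in Section~\ref{sec-stat}}

\subsection{Proof of Lemma~\ref{lem-init}}\label{app-init}

Let $\mathbf v=(v_1,\dots,v_j)\in\mathcal W_k$. Sample $x_0\sim\mu$, and then $x_i\sim K_{v_i}(x_{i-1},\cdot)$ for $1\le i\le j$. By \eqref{eq-stat}, every $x_i$ has law $\mu$. Let $\mathsf R_x(y)$ be the conditional law of the oracle's data when the labels start from $x$ and the local data equal $y$. Its density under $\Qb$ is $Z^+(x)/Z^-(x)$.

Since $\la O\ra^\pm_0=\sum_{x'}O(X_0,x')Z^\pm(x')/Z^\pm(X_0)$, we have
\begin{align*}
\E\,\mathsf D_0(\mathbf v)&\le\sum_{x,x'}\mu(x)K_{\mathbf v}(x,x')\,\E_\Qb\Big[Z^+(x)\Big|\frac{Z^+(x')}{Z^+(x)}-\frac{Z^-(x')}{Z^-(x)}\Big|\Big]\\
&=\sum_{x,x'}\mu(x)K_{\mathbf v}(x,x')\,\E_\Qb\Big[Z^-(x')\Big|\frac{Z^+(x')}{Z^-(x')}-\frac{Z^+(x)}{Z^-(x)}\Big|\Big]\\
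&=2\,\E\int\TV\big(\mathsf R_{x_0}(y),\mathsf R_{x_j}(y)\big)P^-_{x_j}(dy)
\le2\sum_{i=1}^j\E\int F_i\,dP^-_{x_j},
\end{align*}
where $F_i(y)=\TV(\mathsf R_{x_{i-1}}(y),\mathsf R_{x_i}(y))$. The chain rule for relative entropy gives
\[
\E\int\KL\big(\mathsf R_{x_i}(y)\,\|\,\mathsf R_{x_{i-1}}(y)\big)P^-_{x_i}(dy)=h^+_{v_i}-h^-_{v_i}\le\delta .
\]
By Pinsker's inequality, $\E\int F_i\,dP^-_{x_i}\le\sqrt\delta$. The labelings $x_i$ and $x_j$ agree outside $S=\bigcup_lN(v_l)$, and $|S|\le bk$. Apply Lemma~\ref{lem-speed}(b) to the processes started from $x_i$ and from $x_j$, with $(x_0,\dots,x_j)$ included in $\omega$. This gives $\E\int F_i\,dP^-_{x_j}\le Ck/\log(1/\delta)$. Summing over $i$ completes the proof. \qed

\end{document}
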